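\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\GG{{\mathbb G}}
\def\Of{{\mathcal O}}
\def\Pf{{\mathcal P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\IG}{IG}

\begin{document}
\sloppy
\title[Complete intersections as compactifications of $\AA^n$]
{Complete intersections in flag varieties\\ as compactifications of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/P$ be a flag variety of Picard number one other than a projective space.
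We prove that a smooth complete intersection in $G/P$ of dimension at least three
which compactifies an affine space is a linear section. Outside finitely many cases
and a few series of Grassmannians of subspaces of dimension at most four, it is a
hyperplane section. The first assertion follows from a theorem on hypersurfaces in
an arbitrary projective variety. We also use $\GG_a$-actions to construct hyperplane
sections which compactify an affine space, among them a twentyfold whose middle
cohomology is of K3 type.
\end{abstract}
\maketitle

\section*{Introduction}

We work over $\CC$. Hirzebruch's problem \cite[Problem~27]{Hi} asks for the smooth
compactifications of the affine space $\AA^n$ with second Betti number one.
The projective ones are known for $n\le 3$, see \cite{Fu} and the references there.
Fourfolds of index three were classified by Yu.~Prokhorov \cite{Pr}, and Prokhorov
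and M.~Zaidenberg showed that all Fano--Mukai fourfolds of genus~$10$ occur \cite{PZ}.
In any dimension, the boundary of a projective compactification is smooth only
for~$\PP^n$ \cite{LZ}.

Flag varieties are the basic examples. I.~Arzhantsev \cite{Ar} determined which of
them compactify the vector group equivariantly, in the sense of \cite{HT}.
Many further examples are cut out in flag varieties. This is so for the fourfolds
of \cite{Pr,PZ} and for the equivariant compactifications listed in \cite{FM}.
It is therefore natural to look for compactifications of $\AA^n$ among all
smooth complete intersections in flag varieties. We show that they are rare.
Our results concern every smooth member of a family, not only the general one.

Let $M=G/P$, where $G$ is simple and $P$ is the maximal parabolic subgroup attached
to a simple root $\alpha$. Passing to a covering pair as in \cite{Ar}, we assume
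that $G$ is isogenous to $\Aut(M)^\circ$. Let $\omega$ be the fundamental weight
corresponding to $\alpha$, so that $M\subset\PP(V(\omega))$, and let $\theta$ be the
highest root. Write $\deg x$ for the coefficient of $\alpha$ in the expansion of a
weight $x$ in simple roots, and put
$$
a=\deg\omega,\qquad k=\deg\theta,\qquad N=\dim M,\qquad \Of(-K_M)=\Of(r).
$$
By \cite{Ar}, the variety $M$ is an equivariant compactification of $\GG_a^N$
exactly when $k=1$. We denote by $\OG(i,m)$ and $\IG(i,2m)$ the orthogonal and the
symplectic Grassmannians.

We say that a smooth projective variety $X$ \emph{compactifies a homology cell} if
the complement of some divisor in $X$ has the integral homology of a point.
Every smooth projective compactification of $\AA^n$, algebraic or analytic, has this
property.

\begin{theorem}\label{main}
Assume that $M$ is not a projective space. Let $X\subset M$ be a smooth complete
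intersection of $c\ge1$ hypersurfaces, of dimension $n\ge3$, which compactifies a
homology cell. Then
\begin{enumerate}
\item all the hypersurfaces are hyperplanes;
\item $c=1$ if $a>2k$, and $c\le2$ if $a=2k$;
\item $c\le28$, unless $M$ is a quadric, $\Gr(2,m)$ or $\IG(2,2m)$.
\end{enumerate}
\end{theorem}

The tables in \cite{Bu} show that $a>2k$ holds for the following varieties:
\begin{gather*}
\Gr(3,m),\ m\ge10;\qquad \Gr(4,m),\ m\ge9;\qquad \Gr(i,m),\ 5\le i\le m/2;\\
\IG(i,2m),\ 5\le i\le m;\qquad \OG(i,m),\ 5\le i\le (m-3)/2;\\
D_m/P_m,\ m\ge9;\qquad E_7/P_i,\ i=4,5;\qquad E_8/P_i,\ 2\le i\le6.
\end{gather*}
The only infinite series with $a=2k$ are $\OG(4,m)$ and $\IG(4,2m)$.

Assertion (1) needs neither homogeneity nor smoothness of the ambient variety.

\begin{theorem}\label{hyp}
Let $Y\subset\PP(V)$ be an irreducible projective variety of dimension $n+1\ge2$.
Let $F$ be a form of degree $d\ge2$ whose zero scheme $X$ on $Y$ is smooth of
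dimension~$n$. If $H^n(X\setminus D,\QQ)=0$ for some hyperplane section $D\ne X$ of $X$,
then $Y$ is a linear subspace and $d=2$.
\end{theorem}

Hyperplane sections cannot be excluded in assertion (2), as the next result shows.

\begin{theorem}\label{ex}
Assume that $M$ is an equivariant compactification of $\GG_a^N$ and that $N\le2r+1$.
Then some smooth hyperplane section of $M$ meets the big Schubert cell in a variety
isomorphic to $\AA^{N-1}$.
\end{theorem}

If $k=1$, then $a=N/r$. Thus Theorem~\ref{ex} covers all varieties with $k=1$ which
are absent from the list above, and one variety on the list, namely $\Gr(3,10)$.
A smooth hyperplane section of $\Gr(3,10)$ has $h^{11,9}=1$ by \cite{DV}. So we obtain
a compactification of $\AA^{20}$ with $b_2=1$ whose cohomology is not spanned by
algebraic cycles.

These results stop short of a full classification. In particular, we do not decide
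whether hyperplane sections occur for the other varieties on the list.

Theorem~\ref{hyp} is proved by classical Lefschetz theory. For Theorem~\ref{main} we
observe that an equation of the boundary annihilates the middle Hodge cohomology,
and we show that no linear form can do so. The use of exterior powers of the normal
sequence comes from work on the infinitesimal Torelli problem, see \cite{Fl,Ko}.
For Hermitian symmetric spaces, a related but different inequality to that of
Lemma~\ref{bott} appears in \cite{BCM}.

\section{Proof of Theorem~\ref{hyp}}

Assume that $d\ge3$ or that $Y$ is not linear. Let $H$ be a linear form defining $D$.
Let $\Pf$ be the space of forms of degree $d$, and let $\Pf^\circ\subset\Pf$ be the
Zariski open set of those $G$ whose zero scheme $X_G$ on $Y$ is smooth of
dimension~$n$. It contains $F$. Note that $Y$ is smooth along $X$.

Consider the set $I$ of pairs $(y,G_0)$, where $y$ is a smooth point of $Y$ and
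$X_{G_0}$ has an ordinary double point at $y$. Other singularities of $X_{G_0}$ are
allowed. This set is Zariski open in a vector bundle over the smooth locus of $Y$,
hence connected. For $(y,G_0)\in I$ and $G\in\Pf^\circ$ close to $G_0$, there is a
vanishing sphere in $X_G$ near $y$. It defines a class $\delta\in H_n(X_G,\QQ)$ up to sign.

\smallskip
\emph{Step 1. The class $\delta$ is never zero.}
A small ball about $G_0$ meets $\Pf^\circ$ in a connected set, over which the groups
$H_n(X_G,\QQ)$ form a local system. So the condition $\delta=0$ does not depend on
$G$, and it is locally constant on $I$. It therefore holds everywhere on $I$ or nowhere.

We claim that some $X_{G_1}$ has a singularity of type $A_2$ at a general point
$y\in Y$. Take an affine chart at $y$ and linear functions $x_0,\ldots,x_n$ which are
local coordinates on~$Y$. For $d\ge3$ we use the polynomial
$x_0^3+x_1^2+\ldots+x_n^2$. For $d=2$ the second fundamental form of $Y$ at $y$ is
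nonzero, so some linear function $h$ vanishes on $Y$ to order exactly two at~$y$.
After a linear change of coordinates the expansion of $h$ contains $x_0^2$, and we
use $x_0h+x_1^2+\ldots+x_n^2$.

Replace $G_1$ by a general nearby form, and then vary its constant term in the chart.
This gives a morsification of the $A_2$-singularity, all but finitely many of whose
members lie in~$\Pf^\circ$. Its two vanishing cycles have intersection number $\pm1$,
see \cite[Chapter~3]{Di}. Hence they are nonzero in the homology of the projective
fibre, and Step~1 follows.

\smallskip
\emph{Step 2. If $(y,G_0)\in I$ and $G_0=F+HQ$, where $\deg Q=d-1$, then $H(y)=0$.}
The forms $G=F+HQ$ lying in $\Pf^\circ$ make up a nonempty Zariski open subset of an
affine space. For each of them $X_G\cap\{H=0\}=D$. The maps
$$
H_n(D,\QQ)\longrightarrow H_n(X_G,\QQ)
$$
form a morphism of local systems on this connected set. For $G=F$ the map is
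surjective, because $H_n(X,D;\QQ)\cong H^n(X\setminus D,\QQ)=0$. So it is surjective
for all such~$G$. If $H(y)\ne0$, then the vanishing sphere near $y$ is disjoint from
$D$, and $\delta$ is orthogonal to the whole of $H_n(X_G,\QQ)$. By Poincar\'e duality
$\delta=0$, contrary to Step~1.

\smallskip
\emph{Step 3. Conclusion.}
If $d\ge3$, the forms $F+HQ$ have arbitrary $2$-jets at a smooth point with $H\ne0$.
This contradicts Step~2. Hence $d=2$ and $Y$ is not linear.

Let $\Gamma$ be the projective closure of the graph of the function $F/H^2$ on the
affine variety $Y\setminus\{H=0\}$. The hyperplanes whose equation involves the new
coordinate correspond to the forms $F+HQ$ with $Q$ linear, and a general tangent
hyperplane to $\Gamma$ is of this kind. By Step~2 its Hessian at the point of
tangency is degenerate. So the dual variety of $\Gamma$ is not a hypersurface, and a
general tangent hyperplane touches $\Gamma$ along a linear space of positive
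dimension, see \cite[Chapter~1]{GKZ}.

Projecting to $Y$, we find for a general $y\in Y$ a line $\ell\subset Y$ through $y$
and a linear form $Q$ with the following property: the restriction of $F+HQ$ to $Y$
vanishes together with its differential at each point of $\ell$ where $Y$ is smooth.
Let $z$ be the point of $\ell$ with $H(z)=0$. Then $F(z)=0$, so $z\in D$ and $Y$ is
smooth at $z$. On $T_zY$ we have
\begin{equation}\label{tang}
dF+Q(z)\,dH=0,\qquad dF\ne0.
\end{equation}

Let $Z\subset D$ be the reduced closed set where $dH$ is a multiple of $dF$ on the
tangent space to $Y$. As $dF$ does not vanish on $X$, we have $dH=\kappa\,dF$ on $Z$for a section $\kappa\in H^0(Z,\Of(-1))$. This section is zero on each component of
$Z$ of positive dimension. By \eqref{tang}, $z\in Z$ and $\kappa(z)\ne0$. So $z$ is
one of the finitely many isolated points of~$Z$. Consequently one smooth point of
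$Y$ is joined to a general point of $Y$ by a line in $Y$. A cone which is smooth at
its vertex is a linear space. This contradiction proves Theorem~\ref{hyp}.

\section{Proof of Theorem~\ref{main}}

Let $D\subset X$ be a reduced divisor whose complement $U$ is acyclic over $\ZZ$.
The exact sequence of the pair $(X,U)$ shows that the components of $D$ form a basis
of $H^2(X,\ZZ)$. By the Lefschetz theorem, $\Pic X=H^2(X,\ZZ)$ is generated by $\Of(1)$.
So $D$ is the divisor of a section $s$ of $\Of_X(1)$. Line bundles on $M$ have no
cohomology in degrees strictly between $0$ and~$N$. Hence, by the Koszul resolution
of $\Of_X$, the section $s$ is a linear form.

Suppose that one equation of $X$ has degree at least two, and let $Y\subseteq M$ be
defined by the remaining ones. The scheme $Y$ is smooth along its ample divisor $X$,
so it has finitely many singular points. Being connected and Cohen--Macaulay, it is
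a normal variety. By Theorem~\ref{hyp} it is linear. But the degree of $M$ divides
that of $Y$, so $M$ is a projective space. This proves assertion~(1).

From now on $X$ is a linear section. Put $e=r-c$, so that $\Of(-K_X)=\Of(e)$.

\begin{lemma}\label{kill}
If $H^n(U,\CC)=0$ and $p+q=n$, then multiplication by $s$ is the zero map
$H^q(X,\Omega_X^p)\to H^q(X,\Omega_X^p(1))$.
\end{lemma}

\begin{proof}
Choose a resolution $\pi\colon X'\to X$ which is an isomorphism over $U$ and such
that $E=\pi^{-1}(D)_{\rm red}$ has simple normal crossings. By \cite{De}, the space
$H^q(X',\Omega^p_{X'}(\log E))$ is a subquotient of $H^n(U,\CC)$, so it is zero.
The inclusions
$$
\Omega^p_{X'}\subset\Omega^p_{X'}(\log E)\subset\Omega^p_{X'}(\pi^*D)
$$
now give $\pi^*(su)=0$ for every $u\in H^q(X,\Omega^p_X)$. The pull-back
$H^q(X,\Omega_X^p(D))\to H^q(X',\Omega^p_{X'}(\pi^*D))$ is injective, since $\pi^*$
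preserves the Serre duality pairing. Thus $su=0$.
\end{proof}

Taking $q=0$ we get $H^0(X,K_X)=0$, that is,
\begin{equation}\label{fano}
e\ge1.
\end{equation}

Let $\Phi_P$ be the set of roots of positive degree. It has $N$ elements, and their
sum is $r\omega$. Put $\nu=\sum_{\beta\in\Phi_P}(\deg\beta-1)$. Then
\begin{equation}\label{dim}
N=ra-\nu\qquad\text{and}\qquad N\ge ra/k.
\end{equation}

\begin{lemma}\label{bott}
Suppose that $H^q(M,(\Lambda^pT_M)(-l))\ne0$.
\begin{itemize}
\item[(i)] If $l<r$, then $k(p+q)\ge la$ and $p+q+2\nu\ge la$.
\item[(ii)] If $l\ge r$, then $p+q\ge N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Label irreducible homogeneous bundles by their highest weights in such a way
that $\Of(1)$ has the label $\omega$. Some composition factor of
$(\Lambda^pT_M)(-l)$ has nonzero $q$th cohomology. Its label has the form
$$
\mu=\sum_{\beta\in S}\beta-l\omega,\qquad S\subseteq\Phi_P,\quad |S|=p.
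$$
Let $\rho$ be the half-sum of the positive roots. By Bott's theorem \cite{Bo},
$\mu+\rho=w(\lambda+\rho)$, where $\lambda$ is dominant and $w$ is an element of the
Weyl group of length $q$. Set $\tau=\rho-\sum_{\beta\in\Phi_P\setminus S}\beta$. Then
$$
w\lambda=\tau-w\rho+(r-l)\omega.
$$
The weight $\tau$ has the form $\frac12\sum_{\beta>0}\pm\beta$. Therefore
$$
(w\lambda,\tau)\le\frac12\sum_{\beta>0}|(w\lambda,\beta)|=(w\lambda,w\rho).
$$
It follows that $(r-l)(w\lambda,\omega)\ge(\lambda,\lambda)\ge0$. The function $\deg$
is a positive multiple of $(\,\cdot\,,\omega)$, so $\deg w\lambda\ge0$. Since
$w\lambda=\sum_{\beta\in S}\beta+(\rho-w\rho)-l\omega$, we obtain
$$
\sum_{\beta\in S}\deg\beta+\deg(\rho-w\rho)\ge la.
$$
Here $\rho-w\rho$ is a sum of $q$ distinct positive roots. A sum of $j$ distinct
positive roots has degree at most $kj$, and also at most $j+\nu$. Both inequalities follow.

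(ii) By Serre duality, $H^{N-q}(M,\Omega^p_M(l-r))\ne0$. A theorem of Broer
(\cite{Br}, see also \cite{Bri}) states that $H^j(G/P,\Omega^p\otimes L)=0$ for $j>p$
and any globally generated line bundle~$L$. Hence $N-q\le p$.
\end{proof}

\begin{proposition}\label{lin}
Assume that $c\ge2$, $N\ge2r-1$, $N+c\ge2r+2$, and
\begin{equation}\label{van}
H^q(M,(\Lambda^pT_M)(-l))=0\quad\text{whenever}\quad 0<l<r,\ \ p+q\le2l+2-c.
\end{equation}
Then no nonzero section $s$ of $\Of_X(1)$ annihilates $H^e(X,\Omega_X^{n-e})$.
\end{proposition}

\begin{proof}
The normal sequence
$$
0\longrightarrow T_X\longrightarrow T_M|_X\longrightarrow\Of_X(1)^{\oplus c}\longrightarrow0
$$
is given by classes $\varepsilon_1,\ldots,\varepsilon_c\in H^1(X,T_X(-1))$. For $b\ge0$ put
$$
B_b=(\Lambda^bT_X)(1-b),\qquad E_b=(\Lambda^{b+c}T_M|_X)(1-b-c).
$$
The normal sequence induces a filtration
$$
E_b=F^0\supseteq F^1\supseteq\ldots\supseteq F^{c+1}=0,\qquad
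F^i/F^{i+1}\cong B_{b+i}^{\oplus\binom ci}.
$$
The connecting map $H^q(B_b)\to H^{q+1}(B_{b+1})^{\oplus c}$ of the extension
$F^0/F^2$ sends $u$ to $(\varepsilon_1u,\ldots,\varepsilon_cu)$, up to signs.
Products are taken by means of the cup product and the wedge product.

\smallskip
\emph{Step 1. We have $H^q(X,E_b)=0$ for $0\le b\le e$ and $q\le\min(b,e-1)$.}
Put $p=b+c$. By the Koszul resolution of $\Of_X$, it suffices to show that
$$
H^{q+i}(M,(\Lambda^pT_M)(-l))=0,\qquad l=p-1+i,\quad 0\le i\le c.
$$
Here $l>0$ and $p+q+i\le2p-c+i\le2l+2-c$. So for $l<r$ this follows from \eqref{van}.

Let $l\ge r$. Since $p\le r$ and $q+i\le r-1$, Lemma~\ref{bott}(ii) applies unless
$N=2r-1$, $p=r$ and $q+i=r-1$. In that case $i=c$, so $l>r$. The group is then
$H^{r-1}(M,\Omega_M^{N-r}(r-l))$, and it is zero by the Kodaira--Akizuki--Nakano theorem.

\smallskip
\emph{Step 2. We have $H^q(X,B_b)=0$ for all $q<b$.}
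Note that $B_b\cong\Omega_X^{n-b}(e+1-b)$. For $b>e+1$ the claim is again the
Kodaira--Akizuki--Nakano theorem.

For $b=e+1$ the Lefschetz theorem identifies the group with $H^q(M,\Omega_M^{n-e-1})$.
The cohomology of $M$ is spanned by algebraic cycles, while
$$
n-e-1=N-r-1>r-c=e\ge q.
$$
So this group is zero.

For $b\le e$ we use descending induction on $b$. The induction hypothesis gives
$H^{q+1}(B_{b+i})=0$ for $i\ge1$, whence $H^{q+1}(F^1)=0$. Also $H^q(E_b)=0$ by
Step~1. Therefore $H^q(B_b)=0$.

\smallskip
\emph{Step 3. If $0\le b<e$ and $u\in H^b(B_b)$ is nonzero, then $\varepsilon_iu\ne0$
for some $i$.}
By Step~1, the connecting map $H^b(B_b)\to H^{b+1}(F^1)$ is injective. By Step~2,
$H^{b+1}(F^2)=0$, so the map $H^{b+1}(F^1)\to H^{b+1}(F^1/F^2)$ is injective as well.
Their composition is $u\mapsto(\pm\varepsilon_iu)_i$.

\smallskip
Starting from $s\in H^0(B_0)$ and applying Step~3 exactly $e$ times, we find a
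monomial
$$
\varepsilon=\varepsilon_{i_1}\cdots\varepsilon_{i_e}\in
H^e(X,(\Lambda^eT_X)(-e))\cong H^e(X,\Omega_X^{n-e})
$$
with $s\varepsilon\ne0$.
\end{proof}

By Lemma~\ref{kill}, the hypotheses of Proposition~\ref{lin} cannot all hold for our
variety $X$.

Suppose that $a>2k$ and $c\ge2$. Then $N>2r$ by \eqref{dim}. In the range of
\eqref{van} we have $k(p+q)\le2kl<la$, so \eqref{van} holds by Lemma~\ref{bott}(i).
This is a contradiction. If $a=2k$ and $c\ge3$, then $N\ge2r$ and
$k(p+q)\le k(2l-1)<la$, with the same outcome. This proves assertion~(2).

For assertion (3) we may assume that $a<2k$. Apart from the excluded varieties, the
infinite series with this property are the following:
$$
\begin{array}{l|ccc}
M & a & \nu & r\\ \hline
\OG(2,m),\ m\ge7 & 2 & 1 & m-3\\
\OG(3,m),\ m\ge9 & 3 & 3 & m-4\\
\IG(3,2m),\ m\ge4 & 3 & 6 & 2m-2
\end{array}
$$
In each case $N\ge2r-1$ by \eqref{dim}. If $c\ge2\nu+3$, then
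$p+q+2\nu\le2l-1<la$ in the range of \eqref{van}, and we reach a contradiction as
before. Hence $c\le2\nu+2\le14$.

There remain $\Gr(3,m)$ with $6\le m\le8$, $\IG(3,6)$, $D_m/P_m$ with $5\le m\le7$,
and some flag varieties of exceptional groups. All of them have $r\le29$, so
$c\le28$ by \eqref{fano}. This finishes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{ex}}

Put $V=V(\omega)$. Since $k=1$, we have $\langle\omega,\theta^\vee\rangle=1$.
The coroot $\theta^\vee$ therefore gives gradings
$$
V=V_{-1}\oplus V_0\oplus V_1,\qquad V^*=W_{-1}\oplus W_0\oplus W_1,\qquad W_j=(V_{-j})^*.
$$
A root vector $\xi$ of weight $-\theta$ annihilates $W_{-1}\oplus W_0$ and maps $W_1$
isomorphically onto~$W_{-1}$. Let $H\in W_{-1}$ be a lowest weight vector of $V^*$,
and define $h\in W_1$ by $\xi h=H$. Then $h$ is an extremal weight vector. Consider
the linear forms
$$
f=h+f_0,\qquad f_0\in W_{-1}\oplus W_0.
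$$
They satisfy $\xi f=H$, and $\xi H=0$.

The big cell $\{H\ne0\}$ is identified with the vector group $P_u^-\cong\GG_a^N$.
The subgroup $\exp(\CC\xi)$ acts on it by translations, and the derivative of $f/H$
in this direction is a nonzero constant. Hence the zero set of $f/H$ projects
isomorphically onto $P_u^-/\exp(\CC\xi)\cong\AA^{N-1}$. It remains to show that the
divisor of $f$ on $M$ is smooth for general $f_0$.

The forms $f_0$ have the common zero set $Y=M\cap\PP(V_{-1})$. This is an extremal
fixed component of $\theta^\vee(\CC^*)$, and it is a flag variety for the centralizer
of $\theta^\vee$. Either $Y$ is a point, or $\Pic Y$ is generated by $\Of(1)$.
The codimension of $Y$ is the number of roots $\beta\in\Phi_P$ with
$\langle\beta,\theta^\vee\rangle\ne0$. This pairing equals $2$ for $\beta=\theta$ and
equals $0$ or $1$ otherwise, and its values add up to $r$. So $Y$ has codimension $r-1$.

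Comparing weights, we see that $T_yY=T_yM\cap T_y\PP(V_{-1})$ for $y\in Y$. Thus
$f_0\mapsto df_0(y)$ maps $W_{-1}\oplus W_0$ onto the conormal space to $Y$ at $y$.

By Bertini's theorem, the divisor of a general $f$ is smooth outside
$\Sigma=Y\cap\{h=0\}$. This scheme is empty or is a translate of the Schubert divisor
of $Y$. Since $f|_Y=h|_Y$, the divisor of $f$ is smooth at the smooth points of
$\Sigma$. At a point $y\in\Sing\Sigma$, the equation $df(y)=0$ imposes $r-1$
independent conditions on $f_0$. So it is enough to check that
$$
\dim\Sing\Sigma<r-1.
$$
Schubert varieties are normal \cite[Chapter~3]{BK}, whence
$\dim\Sing\Sigma\le\dim Y-3=N-r-2$. This settles the case $N\le2r$.

The list of varieties with $k=1$ in \cite{Ar} contains only one with $N=2r+1$,
namely $\Gr(3,10)$. There $Y=\Gr(2,8)$ and $\Sing\Sigma=\Gr(2,6)$, which has dimension
$8<9=r-1$. Theorem~\ref{ex} follows.

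\section{Concluding remarks}

The main case left open is that of hyperplane sections for $a>2k$. The proof of
Proposition~\ref{lin} still gives a restriction on the boundary. Let $c=1$ and $a>3k$.
Lemma~\ref{bott}(i) yields $H^b(E_b)=0$ for $1\le b<e$, so multiplication by
$\varepsilon_1$ is injective on $H^b(B_b)$ in this range. Lemma~\ref{kill} then forces
$s\varepsilon_1=0$. In other words, the boundary is the locus where some section of
$T_M|_X$ is tangent to $X$. The boundaries in Theorem~\ref{ex} are of this form,
since $H=\xi f$. One may ask whether $\Gr(3,10)$ is the only flag variety with
$a>2k$ that has a smooth hyperplane section compactifying an affine space.

For $a<2k$ linear sections of higher codimension do occur, for instance the quintic
del Pezzo fourfold in $\Gr(2,5)$ \cite{Pr}. We have made no attempt to optimize the
constant in Theorem~\ref{main}(3), and it is a natural problem to find the exact
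range of $c$ for each $M$.

\end{document}
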